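# Monodromy of A-hypergeometric functions by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Beukers' formula for the local monodromies of an A-hypergeometric system in a basis of Mellin-Barnes integrals. Truncating the product formula for $\Gamma$ makes the integrand a rational function times a monomial. Its partial fraction decomposition yields the differential equations, the bases of power series solutions and the transition matrices, with explicit coefficients.

## 1. Introduction

The A-hypergeometric systems of Gel'fand, Kapranov and Zelevinsky [10] include the systems of Gauss, Appell, Lauricella and Horn. They are defined as follows. Let $A$ be an integer $r\times N$ matrix with $d=N-r>0$. Suppose that its columns $a_1,\ldots,a_N$ span $\mathbb Z^r$ and that some linear form $h$ equals $1$ on all of them. Let $L\subset\mathbb Z^N$ be the kernel of $A$, so that $l_1+\cdots+l_N=0$ for $l\in L$. For $\alpha\in\mathbb R^r$ the system $H_A(\alpha)$ is
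$$\sum_j a_j\,v_j\partial_j\Phi=\alpha\,\Phi,\qquad \prod_{l_j>0}\partial_j^{l_j}\Phi=\prod_{l_j<0}\partial_j^{-l_j}\Phi\quad(l\in L),$$
where $\partial_j=\partial/\partial v_j$. Its *rank* is the largest number of independent holomorphic solutions on a connected open set. It is *totally non-resonant* if $\alpha+\mathbb Z^r$ meets no hyperplane spanned by columns of $A$.

Let $B$ be a $d\times N$ matrix whose rows are a basis of $L$, and let $b_1,\ldots,b_N$ be its columns. We use the coordinates $w=\log v\in\mathbb C^N$ and write $v^u=e^{u\cdot w}$. Choose $\gamma\in\mathbb R^N$ with $A\gamma=\alpha$, and $\sigma\in\mathbb R^d$. The *Mellin-Barnes integral* is
$$M(w)=\int_{\sigma+i\mathbb R^d}G(s)\,v^u\,ds,\qquad u=\gamma+B^ts,\qquad G(s)=\prod_{j=1}^N\Gamma(-u_j).$$
Put
$$Z_B=\Big\{\sum_j x_jb_j:\ |x_j|<\tfrac14\Big\},\qquad \Omega=\{w:\ B\,\mathrm{Im}\,w\in2\pi Z_B\}.$$

The letter $I$ always denotes a set of $d$ indices with $\Delta_I=|\det(b_j)_{j\in I}|\ne0$. Let $b_I$ be the open cone spanned by the $b_j$ with $j\in I$, and put
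$$P_I=\{\eta\in\mathbb R^N:\ A\eta=\alpha,\ \eta_j\in\mathbb Z\text{ for }j\in I\},\qquad 
\Phi_\eta=\sum_{u\in\eta+L}\frac{v^u}{\prod_j\Gamma(u_j+1)}.$$
A *convergence direction* is a vector $\rho\in\mathbb R^d$ on the boundary of no $b_I$. Given $\rho$, let $\gamma^{(1)},\ldots,\gamma^{(D')}$ represent the cosets of $L$ in the union of the $P_I$ with $\rho\in b_I$. We call $\Phi_\nu=\Phi_{\gamma^{(\nu)}}$ the *local series* of $\rho$.

The main result of Beukers [4] is the following. It collects his Theorem 3.1, Corollary 4.2, Propositions 4.3 and 4.6, and Section 5.

**Theorem 1.1 (Beukers).** *Suppose that $\gamma_j<-b_j\cdot\sigma$ for all $j$.*

*(a) The integral $M$ converges absolutely on $\Omega$ and satisfies $H_A(\alpha)$.*

*(b) Let $\theta_1,\ldots,\theta_D\in\mathbb R^N$ be choices of arguments for a point $v_0\in(\mathbb C^*)^N$, such that the $\tau_k=B\theta_k/2\pi$ are distinct points of $Z_B$. Then the corresponding branches $M_1,\ldots,M_D$ of $M$ at $v_0$ are linearly independent. A system of rank $D$ has a basis of such branches if and only if $Z_B$ contains $D$ distinct points congruent modulo $\mathbb Z^d$.*

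*(c) In the situation of (b), let the system be totally non-resonant of rank $D$, and let $\rho$ be a convergence direction. Then $D'=D$, the local series form a basis of solutions on a common domain of convergence, and the matrix*
$$X_\rho=\big(e^{i\gamma^{(\nu)}\cdot(\theta_k-\theta_1)}\big)_{k,\nu}$$
*is invertible. Go from $v_0$ to a point $v'$ of that domain along a path $\delta$ with constant arguments. Follow the loop $c(\mathbf n):t\mapsto(e^{2\pi in_jt}v'_j)_j$, where $\mathbf n\in\mathbb Z^N$ and $0\le t\le1$, and return along $\delta$. This multiplies the column $(M_1,\ldots,M_D)^t$ by*
$$X_\rho\,\chi_\rho(\mathbf n)\,X_\rho^{-1},\qquad \chi_\rho(\mathbf n)=\mathrm{diag}\big(e^{2\pi i\,\mathbf n\cdot\gamma^{(\nu)}}\big).$$

The proof in [4] starts from the theorem of [10] that the local series form a basis. Behind that theorem lie convergence estimates, the correspondence between convergence directions and regular triangulations of $A$, and the equality of rank and volume [1, 10]. For (a), Beukers also needs a separation argument for convex sets and a shift of the $d$-dimensional contour. Verschoor's account [16] takes the same route, and Špenko and Van den Bergh [15] build on it.

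The purpose of this paper is to replace all these ingredients by one computation, Theorem 4.1. We use only Fourier inversion, basic complex analysis and textbook properties of $\Gamma$. The rank enters only as the hypothesis of (b) and (c). To apply the theorem to a given system one has to know its rank, here as in [4]. The computation also gives the coefficients of $M$ in each local basis, which are left undetermined in [4].

The integrals and their convergence were studied by Nilsson [12], see also [13]. Berkesch, Forsgård and Passare [6] related them to Euler-Mellin integrals. We do not claim the expansion in Theorem 4.1 as a new formula. Expansions of this type have been obtained by multidimensional residues [3, 14, 17], in the setting of gauged linear sigma models [2], and for Hankel contours [11]. Our contribution is its proof by truncation.

Two ideas in that proof have precedents. Inverting a Laplace transform by partial fractions is the method behind the Jeffrey-Kirwan residue, see Brion and Vergne [7]. Gerasimov, Lebedev and Oblezin [8, 9] treat $\Gamma$ as an infinite-dimensional equivariant volume, which is a related point of view. The proof of (b) and the closing matrix calculation in Section 5 are Beukers' own, and we include them for completeness.

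## 2. Power series solutions

In this section the system is totally non-resonant. Then

$(\ast)$ *no solution $u\in\mathbb R^N$ of $Au=\alpha$ has more than $d$ integer coordinates,*

since otherwise $\alpha$ would lie, modulo $\mathbb Z^r$, in the span of $r-1$ columns of $A$.

The solutions of $Au=\alpha$ are the vectors $\gamma+B^ts$, and $L=B^t\mathbb Z^d$. So $\eta\mapsto(\eta_j)_{j\in I}$ is an affine bijection from $P_I$ to $\mathbb Z^d$, under which $L$ acts as a sublattice of index $\Delta_I$. Hence $P_I$ consists of $\Delta_I$ cosets of $L$, and each of them meets
$$P_I^+=\{\eta\in P_I:\ \eta_j\ge0\text{ for }j\in I\}.$$
By $(\ast)$ the sets $P_I$ are disjoint, and $\eta_j\notin\mathbb Z$ when $\eta\in P_I$ and $j\notin I$. As there are finitely many cosets, these $\eta_j$ have distance at least some fixed $\varepsilon\in(0,1)$ from $\mathbb Z$. For $\eta\in P_I$, the non-zero terms of $\Phi_\eta$ are exactly those with $u\in P_I^+$.

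Every $\Phi_\eta$ is a formal solution of $H_A(\alpha)$. The first order equations hold term by term. The others hold because $\partial_j\Phi_\eta=\Phi_{\eta-e_j}$ and $\Phi_\eta$ depends only on $\eta$ modulo $L$.

Fix $\rho$, and let $U_\rho\subset\mathbb C^N$ be the interior of the set of $w$ where all local series converge absolutely. We shall see in Section 4 that it is not empty. Since $|v^u|$ is a convex function of $\mathrm{Re}\,w$, the set $U_\rho$ is convex and invariant under imaginary translations, and the convergence on it is locally uniform. On $U_\rho$ we have
$$\Phi_\nu(w+2\pi i\mathbf n)=e^{2\pi i\,\mathbf n\cdot\gamma^{(\nu)}}\Phi_\nu(w),\qquad \mathbf n\in\mathbb Z^N.\tag{1}$$
These characters of $\mathbb Z^N$ are distinct, because an integer vector in the kernel of $A$ lies in $L$. Each $\Phi_\nu$ is a monomial times a non-zero Laurent series. So the $\Phi_\nu$ are linearly independent solutions as soon as $U_\rho\neq\emptyset$.

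## 3. Mellin-Barnes integrals

Replacing $\gamma$ by $\gamma+B^t\sigma$, we assume in the proofs that $\sigma=0$ and all $\gamma_j<0$.

Stirling's formula gives $|\Gamma(a+it)|=O(e^{-\varphi|t|})$ for $a>0$ and every $\varphi<\pi/2$. For $w\in\Omega$ write $B\,\mathrm{Im}\,w=\sum\varphi_jb_j$ with $|\varphi_j|<\pi/2$. At $s=it$ we have $|v^u|=|v^\gamma|\prod_je^{-\varphi_jb_j\cdot t}$. So the integrand is $O(\exp(-c\sum_j|b_j\cdot t|))$ for some $c>0$, locally uniformly in $w$ and $\gamma$. As the $b_j$ span $\mathbb R^d$, the integral converges absolutely. It is holomorphic on $\Omega$, and it and its derivatives are continuous in $\gamma$.

**Proof** of Theorem 1.1(b). A relation $\sum\lambda_kM_k=0$ continues analytically to $\sum\lambda_kM(x+i\theta_k)=0$ for all $x\in\mathbb R^N$. Since $B\mathbb R^N=\mathbb R^d$, this says that the integrable function
$$t\mapsto G(it)\sum_k\lambda_ke^{i\gamma\cdot\theta_k}e^{-2\pi\tau_k\cdot t}$$
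has zero Fourier transform. Hence it vanishes. But $G$ has no zeros and the exponentials are distinct, so all $\lambda_k=0$.

Since $L$ is saturated, $B\mathbb Z^N=\mathbb Z^d$. Thus points $\tau_k$ come from arguments of a single $v_0$ exactly when they are congruent modulo $\mathbb Z^d$. Branches with the same $\tau$ are proportional. This gives the last assertion. $\Box$

## 4. Expansion of the Mellin-Barnes integral

In this section the system is totally non-resonant.

**Theorem 4.1.** *For every convergence direction $\rho$ the set $\Omega\cap U_\rho$ is non-empty, and on it*
$$M=(2\pi i)^d\sum_{\nu=1}^{D'}\kappa(\gamma^{(\nu)})\,\Phi_\nu,$$
*where, for $\eta\in P_I$,*
$$\kappa(\eta)=\frac{(-\pi)^r\prod_{j\in I}(-1)^{\eta_j}}{\Delta_I\prod_{j\notin I}\sin\pi\eta_j}\neq0 .$$

We need two lemmas. The first is the usual partial fraction decomposition.

**Lemma 4.2.** *Let $\ell_1,\ldots,\ell_m$ be real affine functions on $\mathbb R^d$ whose linear parts have rank $d$. Suppose that no $d+1$ of them have a common zero. Then*
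$$\frac1{\ell_1\cdots\ell_m}=\sum_S\frac{c_S}{\prod_{j\in S}\ell_j},\qquad c_S=\prod_{j\notin S}\frac1{\ell_j(s_S)}.$$
*Here $S$ runs over the sets of $d$ indices with independent linear parts, and $s_S$ is the common zero of the $\ell_j$ with $j\in S$.*

**Proof.** If $m>d$, choose a set $S$ and $k\notin S$, and write the non-zero constant $\ell_k(s_S)$ as $\ell_k-\sum_{j\in S}\lambda_j\ell_j$. Divide by $\ell_1\cdots\ell_m$. This expresses our fraction as a combination of fractions that lack either $\ell_k$ or an $\ell_j$ with $\lambda_j\ne0$. In each of them the remaining linear parts still have rank $d$. By induction on $m$, the decomposition holds with some constants $c_S$. To find $c_S$, multiply by $\ell_1\cdots\ell_m$ and evaluate at $s_S$. $\Box$

For $n\ge1$ consider the truncated Weierstrass product
$$\Gamma_n(z)=\frac{e^{-Cz}}z\prod_{m=1}^n\frac{e^{z/m}}{1+z/m}
=\frac{e^{\beta_nz}\,n!}{z(z+1)\cdots(z+n)}
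=e^{\beta_nz}\sum_{m=0}^n\frac{(-1)^m\binom nm}{z+m}.\tag{2}$$
Here $C$ is Euler's constant and $\beta_n=1+\frac12+\cdots+\frac1n-C\in(0,n)$. For $\eta\in P_I^+$ put
$$R_n(\eta)=\prod_{j\in I}\mathop{\rm Res}_{z=-\eta_j}\Gamma_n(z)\ \prod_{j\notin I}\Gamma_n(-\eta_j).$$
As $n\to\infty$ we have $\Gamma_n\to\Gamma$, locally uniformly away from the poles. The residue of $\Gamma$ at $-k$ is $(-1)^k/k!$, and $\Gamma(-x)\Gamma(x+1)=-\pi/\sin\pi x$. Hence
$$\lim_{n\to\infty}\frac{R_n(\eta)}{\Delta_I}=\frac{\kappa(\eta)}{\prod_j\Gamma(\eta_j+1)}.\tag{3}$$

**Lemma 4.3.** *There is a constant $K$ such that $|R_n(\eta)|\le K^{1+\|\eta\|}$ for all $n\geq1$ and $\eta\in P_I^+$, where $\|\cdot\|$ is the Euclidean norm.*

**Proof.** Since $\sum_j\eta_j=h(\alpha)$, the last expression in (2) gives
$$|R_n(\eta)|\le e^{-\beta_nh(\alpha)}(2^n/\varepsilon)^N\le K_0^n,$$
with $K_0\ge1$ independent of $n$ and $\eta$. Let $q$ be the least integer greater than $2\|\eta\|$. For $|x|\le\frac12$ we have $0<e^{-x}/(1-x)\le e^{x^2}$. So for $n>q$ the first expression in (2) gives
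$$|R_n(\eta)|=|R_q(\eta)|\prod_{m=q+1}^n\prod_{j=1}^N\frac{e^{-\eta_j/m}}{1-\eta_j/m}\le K_0^q\exp\Big(\sum_{m>q}\frac{\|\eta\|^2}{m^2}\Big)\le(eK_0)^q.$$
The final bound also holds for $n\le q$, and $q\le1+2\|\eta\|$. $\Box$

**Proof** of Theorem 4.1. Put $G_n(s)=\prod_j\Gamma_n(-u_j)$. The exponential factors in (2) multiply to a constant, because $\sum u_j=h(\alpha)$. So $G_n$ is a constant divided by the product of the affine functions $m-u_j$, with $0\le m\le n$ and $1\le j\le N$. By $(\ast)$, Lemma 4.2 applies and gives the finite sum
$$G_n(s)=\sum_I\sum_{\eta\in P_I^+}\frac{R_n(\eta)}{\prod_{j\in I}(\eta_j-u_j)}.$$

Each term is a Fourier transform. Write $\eta=\gamma+B^t\mu$, so that $b_j\cdot\mu=\eta_j-\gamma_j>0$ for $j\in I$. For $s\in i\mathbb R^d$ the substitution $y=\sum_{j\in I}\lambda_jb_j$ shows that
$$\frac1{\prod_{j\in I}(\eta_j-u_j)}=\frac1{\Delta_I}\int_{b_I}e^{-\mu\cdot y}e^{s\cdot y}\,dy.$$
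Moreover, for $a>0$ we have $\Gamma_n(a)\le\Gamma(a)$, and so
$$|\Gamma_n(a+it)|=\Gamma_n(a)\prod_{m=0}^n\frac{a+m}{|a+m+it|}\le\frac{\Gamma(a+2)}{a^2+t^2}.$$
As the $b_j$ span $\mathbb R^d$, all $G_n$ are bounded on $i\mathbb R^d$ by one integrable function.

Now let $w$ be real, with $y=-Bw$ on the boundary of no $b_I$. Then $v^u=v^\gamma e^{-s\cdot y}$ and $v^\eta=v^\gamma e^{-\mu\cdot y}$. Fourier inversion at the point of continuity $y$ gives
$$\frac1{(2\pi i)^d}\int_{i\mathbb R^d}G_n(s)\,v^u\,ds=\sum_{I:\ y\in b_I}\ \sum_{\eta\in P_I^+}\frac{R_n(\eta)}{\Delta_I}\,v^\eta.\tag{4}$$

Let $n\to\infty$. The left side tends to $(2\pi i)^{-d}M(w)$ by dominated convergence. On the right, writing $y=\sum_{j\in I}\lambda_jb_j$, we have
$$v^\eta=v^\gamma\exp\Big(-\sum_{j\in I}\lambda_j(\eta_j-\gamma_j)\Big),\qquad \|\eta\|=O\Big(1+\sum_{j\in I}\eta_j\Big).$$
So by Lemma 4.3 the inner sum is dominated by a convergent geometric series independent of $n$, once all $\lambda_j$ exceed some constant. Take $y$ in a small neighbourhood of a large positive multiple of $\rho$. Then $y$ is a convergence direction lying in the same cones $b_I$ as $\rho$, and the $\lambda_j$ are large for each of these cones. For such $y$ we may pass to the limit term by term using (3), and the resulting series converges absolutely.

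A shift of $\eta$ by $l\in L$ multiplies $\kappa(\eta)$ by $(-1)^{l_1+\cdots+l_N}=1$. Collecting the terms by cosets of $L$, we obtain the stated formula on a non-empty open subset of $\mathbb R^N$. This subset lies in the convex domain $\Omega\cap U_\rho$, and the identity theorem extends the formula to the whole domain. $\Box$

## 5. Monodromy computation

**Proof** of Theorem 1.1(a). Convergence was shown in Section 3. In the totally non-resonant case, Theorem 4.1 writes $M$ as a sum of solutions on an open subset of the connected set $\Omega$. So $M$ is a solution on $\Omega$. The excluded $\gamma$ lie on countably many hyperplanes, and for them the equations follow by continuity in $\gamma$. $\Box$

**Proof** of Theorem 1.1(c). Put $f_\nu=(2\pi i)^d\kappa(\gamma^{(\nu)})\Phi_\nu$. Lift $\delta$ to a path with $\mathrm{Im}\,w=\theta_1$. Along it the continuation of $M_k$ is $M(w+i\theta_k-i\theta_1)$. Near the end point, Theorem 4.1 and (1) give
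$$M_k=\sum_{\nu=1}^{D'}e^{i\gamma^{(\nu)}\cdot(\theta_k-\theta_1)}f_\nu,\qquad\text{that is,}\qquad \mathbf M=X_\rho\mathbf f.$$
The $M_k$ are independent, so $D\le D'$. The $f_\nu$ are independent solutions of a system of rank $D$, so $D'\le D$. Hence the $f_\nu$ form a basis and $X_\rho$ is invertible.

The lift of $c(\mathbf n)$ stays in $U_\rho$, and by (1) it takes $\mathbf f$ to $\chi_\rho(\mathbf n)\mathbf f$. So it takes $\mathbf M$ to $X_\rho\chi_\rho(\mathbf n)X_\rho^{-1}\mathbf M$, and this relation persists on the way back along $\delta$. $\Box$

For calculations write $\gamma^{(\nu)}=\gamma+B^t\mu^{(\nu)}$ and divide $M_k$ by $e^{i\gamma\cdot(\theta_k-\theta_1)}$, a factor that does not depend on $\rho$. Up to a scalar factor in $\chi_\rho(\mathbf n)$, the matrices become
$$X_\rho=\big(e^{2\pi i\mu^{(\nu)}\cdot(\tau_k-\tau_1)}\big)_{k,\nu},\qquad 
\chi_\rho(\mathbf n)=\mathrm{diag}\big(e^{2\pi i\mu^{(\nu)}\cdot B\mathbf n}\big).$$
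These are the matrices of the algorithm in [4, Section 6].

## 6. An example, Clausen ${}_3F_2$

We compare with [4, Section 8]. Take $B=(-1,-1,-1,1,1,1)$ and $\gamma=(-p_1,-p_2,-p_3,q_1-1,q_2-1,q_3-1)$ with $q_3=1$. Suppose that the six numbers $p_j,q_j$ are distinct modulo $\mathbb Z$ and that $-p_j<\sigma<1-q_j$ for all $j$. With $z=v_4v_5v_6/(v_1v_2v_3)$ we have
$$M=v^\gamma\int_{\sigma+i\mathbb R}\ \prod_{j=1}^3\Gamma(p_j+s)\Gamma(1-q_j-s)\ z^s\,ds.$$
The rank is $3$, and $Z_B=(-\frac32,\frac32)$ contains $-1,0,1$. For $\rho=1$ we can take $\mu^{(\nu)}=1-q_\nu$, and for $\rho=-1$ we can take $\mu^{(\nu)}=-p_\nu$. In both cases $X_\rho$ is the Vandermonde matrix of the numbers $x_\nu=e^{2\pi i\mu^{(\nu)}}$. A loop with $B\mathbf n=1$ therefore acts, up to a scalar, by the companion matrix of $\prod_\nu(T-x_\nu)$.

Theorem 4.1 also identifies the normalized local basis. For $\rho=1$, for instance,
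$$f_3=2\pi i\,\Gamma(p_1)\Gamma(p_2)\Gamma(p_3)\Gamma(1-q_1)\Gamma(1-q_2)\ v^\gamma\ {}_3F_2(p_1,p_2,p_3;q_1,q_2;-z).$$

## References

[1] A. Adolphson, Hypergeometric functions and rings generated by monomials, Duke Math. J. 73 (1994), 269–290.

[2] K. Aleshkin, C.-C. M. Liu, Higgs-Coulomb correspondence and wall-crossing in abelian GLSMs, arXiv:2301.01266.

[3] B. Ananthanarayan, S. Banik, S. Friot, S. Ghosh, Multiple series representations of N-fold Mellin-Barnes integrals, arXiv:2012.15108.

[4] F. Beukers, Monodromy of A-hypergeometric functions, J. reine angew. Math. 718 (2016), 183–206. Numbering follows [5].

[5] F. Beukers, preprint version of [4], arXiv:1101.0493, dated May 7, 2013.

[6] C. Berkesch, J. Forsgård, M. Passare, Euler-Mellin integrals and A-hypergeometric functions, arXiv:1103.6273.

[7] M. Brion, M. Vergne, Arrangement of hyperplanes I. Rational functions and Jeffrey-Kirwan residue, Ann. Sci. École Norm. Sup. (4) 32 (1999), 715–741.

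[8] A. Gerasimov, D. Lebedev, S. Oblezin, Archimedean L-factors and topological field theories I, arXiv:0906.1065.

[9] A. Gerasimov, D. Lebedev, S. Oblezin, Archimedean L-factors and topological field theories II, arXiv:0909.2016.

[10] I. M. Gel'fand, A. V. Zelevinsky, M. M. Kapranov, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989), 94–106; correction, ibid. 27 (1993), 295.

[11] S.-J. Matsubara-Heo, On Mellin-Barnes integral representations for GKZ hypergeometric functions, arXiv:1802.04939.

[12] L. Nilsson, Amoebas, discriminants, and hypergeometric functions, PhD thesis, Stockholm University, 2009.

[13] L. Nilsson, M. Passare, A. K. Tsikh, Domains of convergence for A-hypergeometric series and integrals, J. Sib. Fed. Univ. Math. Phys. 12 (2019), 509–529.

[14] M. Passare, A. K. Tsikh, O. N. Zhdanov, A multidimensional Jordan residue lemma with an application to Mellin-Barnes integrals, in: Contributions to Complex Analysis and Analytic Geometry, Vieweg, 1994.

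[15] Š. Špenko, M. Van den Bergh, Perverse schobers and GKZ systems, arXiv:2007.04924.

[16] C. Verschoor, On the monodromy invariant Hermitian form for A-hypergeometric systems, SIGMA 18 (2022), 048.

[17] O. N. Zhdanov, A. K. Tsikh, Studying the multiple Mellin-Barnes integrals by means of multidimensional residues, Siberian Math. J. 39 (1998), 245–260.
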